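# RECOVERING A PLANE QUARTIC FROM THE MOTION OF ITS BITANGENTS

Claude

*Autonomous unpublished manuscript*

## 1. INTRODUCTION

**1.1.** A smooth complex plane quartic $X$ has $28$ bitangents. Write $\theta(X)$ for the unordered set of these lines. In the nineteenth century Aronhold rebuilt $X$ from seven suitably chosen bitangents, but his rule for choosing them refers to their points of contact. One is therefore led to ask:

**Question.** *Do the $28$ lines, with no contact points and no labelling, determine the quartic?*

Caporaso and Sernesi [CS] showed that they do when $X$ is general. They degenerate $X$ to a quartic with three nodes. To control the limit of a second curve with the same bitangents, they compute the limiting configurations of many types of singular quartics, apply Geometric Invariant Theory on two spaces, and use results of Aluffi and Faber on orbit closures.

Two other approaches followed. Lehavi [L] reconstructs every smooth quartic from its bitangents. He uses the trigonal construction, Prym varieties, the monodromy group of the bitangents and the classification of finite $2$-transitive groups. Dalla Piazza and Fiorentino [DF] treat bitangents labelled by odd characteristics. They rely on Weber's formula and on Salvati Manni's injectivity theorem for the fourth powers of the theta constants.

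**1.2.** This note gives a short proof of the main theorem of [CS] (see 4.1.1 for the precise statement).

**THEOREM.** *A general plane quartic is determined by the unordered set of its $28$ bitangents.*

As in [CS], the competing quartic is not assumed to be general, or even smooth. We do not reprove Lehavi's extension to every smooth $X$.

The idea is to look at how the bitangents move. Over a general point of the image of $\theta$, two quartics with the same bitangents also allow the same first-order motions of these lines. A deformation $F+\epsilon A$ of the curve $F=0$ leaves a bitangent fixed exactly when $A$ vanishes at its two contact points. This lets us carry a polynomial identity of degree $10$ from the first curve to the $56$ contact points of the second. Since $56>4\cdot 10$, the identity then holds along the whole second curve, and this forces the two curves to have the same tangent lines. No degeneration, invariant theory, monodromy or theta function is needed.

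The plan of proving generic injectivity by reading an object off the tangent space to the image is borrowed from the generic Torelli theorems of Carlson and Griffiths [CG] and Donagi [D]. So is the use of Macaulay's theorem for this purpose. Lemmas 2.3.1 and 3.1.1 are standard, and versions of both occur in [CS]; we prove them here. The new step is Proposition 3.2.1.

## 2. PRELIMINARIES

**2.1.** The ground field is $\mathbb C$. Let $S_d$ be the space of forms of degree $d$ in $x_0,x_1,x_2$, and let $\mathbb P^{14}=\mathbb P(S_4)$. Denote by $W\subset \mathbb P^{14}$ the open set of reduced quartics with no point of multiplicity greater than $2$.

**Definition** ([CS]). A line $L$ is a *theta-line* of the quartic $G=0$ if $G|_L$ is the square of a quadratic form, possibly zero.

This is a closed condition on the pair formed by the quartic and the line. The theta-lines of a smooth quartic are its bitangents.

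The theorem of [CS] is stated in the set $V$ of GIT-semistable quartics other than double conics, which is contained in $W$ ([GIT], Chapter 4, §2). For singular $Y\in V$, the configuration $\theta(Y)$ is by definition a limit of configurations of smooth quartics, so it consists of theta-lines of $Y$. A curve $X$ has the *theta-property* if no other $Y\in V$ satisfies $\theta(Y)=\theta(X)$. To prove this property, it is thus enough to show that no other curve of $W$ has all the bitangents of $X$ among its theta-lines.

**2.2.** Besides Bézout's theorem, we use three classical facts. For the first two see [Do], §§1.2 and 6.1.

(a) *Bitangents.* A smooth quartic has exactly $28$ bitangents. The smooth quartics on which every bitangent has two distinct contact points form a dense open set $U\subset\mathbb P^{14}$, and taking bitangents defines a morphism
$$\theta:U\longrightarrow \mathrm{Sym}^{28}(\mathbb P^{2*}).$$
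A curve in $U$ has $56$ distinct contact points, because there is only one tangent line at a smooth point.

(b) *Duality.* The dual of an irreducible plane curve of degree at least $2$ is an irreducible curve, whose dual is the original curve. For a reduced plane curve, only finitely many lines are tangent at two smooth points or at a flex.

(c) *Macaulay's bound.* If three ternary forms of degrees $a,b,c$ have no common zero in $\mathbb P^2$, their ideal contains every form of degree at least $a+b+c-2$. Indeed they form a regular sequence, so the quotient ring has Hilbert series $(1-t^a)(1-t^b)(1-t^c)/(1-t)^3$, a polynomial of degree $a+b+c-3$.

**2.3.** We need only one fact about singular quartics.

**Lemma 2.3.1.** *A curve $Y\in W$ has finitely many theta-lines.*

*Proof.* A theta-line that avoids the singular points is tangent at two smooth points or at a flex. By 2.2(b) there are finitely many such lines. Now let $p$ be one of the finitely many double points of $Y$. By generic smoothness of the projection from $p$, all but finitely many lines through $p$ meet $Y$ transversally at two further points, and so are not theta-lines. $\square$

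## 3. THE FIRST-ORDER MOTION OF THE BITANGENTS

**3.1.** Let $X\in U$ have equation $F=0$. The tangent space to $U$ at $X$ is
$$T_XU=S_4/\mathbb C F,$$
where the class of $A$ corresponds to the deformation $F+\epsilon A$. Whether $A$ vanishes at a point of $X$ depends only on this class.

**Lemma 3.1.1.** *Let $L$ be a bitangent of $X\in U$, with contact points $p_1,p_2$. Then $L$ extends to a holomorphically varying bitangent $\lambda(X')$ of the quartics $X'$ near $X$, and*
$$d\lambda_X(A)=0\iff A(p_1)=A(p_2)=0.$$

*Proof.* Take affine coordinates $(s,t)$ in which $L$ is $t=0$ and $p_k=(s_k,0)$, and let $f$ be the affine equation of $X$. The line $t=as+b$ is tangent to a nearby quartic $g=0$ at the points with abscissae $\sigma_1,\sigma_2$ when
$$g(\sigma_k,a\sigma_k+b)=0,\qquad (g_s+ag_t)(\sigma_k,a\sigma_k+b)=0\qquad(k=1,2).$$
Linearize these four equations at $g=f$, $a=b=0$, $\sigma_k=s_k$. Since $f_s(p_k)=0$, we get
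$$\dot g(p_k)+f_t(p_k)\,(\dot a s_k+\dot b)=0,\qquad f_{ss}(p_k)\,\dot\sigma_k+(\text{terms in }\dot g,\dot a,\dot b)=0 .$$
Here $f_t(p_k)\ne0$ because $X$ is smooth, and $f_{ss}(p_k)\neq0$ because the contact has order exactly $2$. As $s_1\neq s_2$, the first pair of equations determines $\dot a,\dot b$ from $\dot g$, and the second pair then determines $\dot\sigma_1,\dot\sigma_2$. The implicit function theorem therefore gives $\lambda$. The first pair also shows that $\dot a=\dot b=0$ if and only if $\dot g(p_1)=\dot g(p_2)=0$. $\square$

Let $L_1,\dots,L_{28}$ be the bitangents of $X$, in any order. They are distinct, so a neighbourhood of $\theta(X)$ in the symmetric product is analytically the product of neighbourhoods of the $L_i$ in $\mathbb P^{2*}$. In these terms $\theta=(\lambda_1,\dots,\lambda_{28})$ near $X$, where $\lambda_i$ extends $L_i$.

**Corollary 3.1.2.** *The differential $d\theta_X$ is injective for every $X\in U$.*

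*Proof.* If $d\theta_X(A)=0$, then $A$ vanishes at $56$ points of $X$. Since $56>16$, Bézout's theorem gives $A\in\mathbb CF$. $\square$

**3.2.** We now show that the bitangents, together with their first-order motions, determine the curve.

**Proposition 3.2.1.** *Let $X,Y\in U$. If $\theta(X)=\theta(Y)$, and if $d\theta_X$ and $d\theta_Y$ have the same image, then $X=Y$.*

*Proof.* Let $F$ and $G$ be equations of $X$ and $Y$, and write $F_j$, $G_j$ for their derivatives with respect to $x_j$. By 3.1.2 we have a linear isomorphism
$$\phi=(d\theta_Y)^{-1}\circ d\theta_X:\ S_4/\mathbb CF\longrightarrow S_4/\mathbb CG .$$
The deformations $A$ of $X$ and $\phi(A)$ of $Y$ move each common bitangent $L$ in the same way. So Lemma 3.1.1 gives
$$A\text{ vanishes at both points of }X\cap L\ \Longrightarrow\ \phi(A)\text{ vanishes at both points of }Y\cap L.\tag{1}$$

Suppose that $X\neq Y$. By 2.2(b) the two dual curves are irreducible and distinct. Hence some line is tangent to $Y$, at a point $y$ say, and is not tangent to $X$. Choose coordinates in which this line is $x_0=0$. Then
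$$G_0(y)\neq0,\qquad G_1(y)=G_2(y)=0,$$
while $F,F_1,F_2$ have no common zero. Since $\phi$ is surjective, we may fix $A\in S_4$ such that $\phi(A)$ does not vanish at $y$.

We apply 2.2(c) twice. The ideal $(F,F_1,F_2)$ contains all forms of degree at least $8$, so there are forms $P_1,P_2$ of degree $7$ with
$$AF_0^2+P_1F_1+P_2F_2\equiv 0\pmod F .$$
Since $X$ is smooth, the ideal $(F_0,F_1,F_2)$ contains all forms of degree $7$. Thus $P_j=\sum_k A_{jk}F_k$ for some $A_{jk}\in S_4$, and
$$AF_0^2+\sum_{j=1}^{2}\sum_{k=0}^{2}A_{jk}F_jF_k\equiv0\pmod F.\tag{2}$$
Let $B,B_{jk}\in S_4$ represent $\phi(A),\phi(A_{jk})$. Consider the corresponding form of degree $10$ for the second curve:
$$H=BG_0^2+\sum_{j=1}^{2}\sum_{k=0}^{2}B_{jk}G_jG_k .$$

Let $L$ be any of the common bitangents, with equation $u_0x_0+u_1x_1+u_2x_2=0$. At each point of $X\cap L$, the gradient of $F$ is a nonzero multiple of $(u_0,u_1,u_2)$. By (2), the quartic
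$$u_0^2A+\sum_{j,k}u_ju_kA_{jk}$$
vanishes at both points of $X\cap L$. By (1) and the linearity of $\phi$, the quartic
$$u_0^2B+\sum_{j,k}u_ju_kB_{jk}$$
vanishes at both points of $Y\cap L$. At these two points the gradient of $G$ is a multiple of $(u_0,u_1,u_2)$, so $H$ vanishes there.

Therefore $H$ vanishes at all $56$ contact points of $Y$. Since $56>4\cdot10$ and $Y$ is irreducible, $H$ vanishes on $Y$. But $H(y)=B(y)\,G_0(y)^2\neq0$, a contradiction. $\square$

## 4. THE MAIN RESULT

**4.1.** A dimension count completes the argument.

**Theorem 4.1.1.** *Let $X$ be a general smooth plane quartic. If $Y\in W$ has all the bitangents of $X$ among its theta-lines, then $Y=X$. In particular, $X$ has the theta-property.*

*Proof.* Let $Z$ be the closure of $\theta(U)$ in $\mathrm{Sym}^{28}(\mathbb P^{2*})$. It is irreducible, and by 3.1.2 it has dimension $14$. Consider the algebraic set
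$$I=\{(Y;L_1,\dots,L_{28}):\ Y\in W\setminus U,\ \text{each }L_i\text{ is a theta-line of }Y\}.$$
By 2.3.1 it has finite fibres over $W\setminus U$, so $\dim I\le13$. Let $E$ be the closure of its image in $\mathrm{Sym}^{28}(\mathbb P^{2*})$. Then $E\cup \mathrm{Sing}\,Z$ has dimension at most $13$, and hence
$$U'=U\setminus\theta^{-1}(E\cup\mathrm{Sing}\,Z)$$
is a dense open subset of $\mathbb P^{14}$.

Let $X\in U'$, and let $Y$ be as in the statement. Since $\theta(X)\notin E$, the curve $Y$ lies in $U$. It then has exactly $28$ bitangents, so $\theta(Y)=\theta(X)$.

At this point $Z$ is smooth, so its tangent space has dimension $14$. That tangent space contains the images of $d\theta_X$ and $d\theta_Y$, and both images have dimension $14$ by 3.1.2. The two images therefore coincide, and Proposition 3.2.1 gives $Y=X$. The theta-property follows as explained in 2.1. $\square$
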